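\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\qed}{\hfill$\diamond$\medskip}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\ORD}{\mathrm{ORD}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Three-Vertex Patterns on Colored Interval Bigraphs\\ Have the Full Power of NP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a non-trivial language in NP. We construct a finite set of forbidden patterns, each a
vertex-colored ordered bigraph on three vertices, such that ordering a colored bigraph without these
patterns is polynomial-time equivalent to $L$. The equivalence persists when the input is an
interval bigraph of bounded bandwidth. Thus, unless P${}={}$NP, colored three-vertex ordering
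problems have no complexity dichotomy, although all uncolored ones are polynomial. Kun and
Ne\v{s}et\v{r}il had obtained the full power of NP with patterns whose size depends on $L$. We also
show that it is undecidable whether a class defined by colored three-vertex patterns has finitely
many minimal obstructions. The proofs use the ordering itself as the memory of a machine.
\end{abstract}

\section{Introduction}

A \emph{bigraph} is a graph whose vertices are declared black or white so that every edge has one
end of each kind. It is an \emph{interval bigraph} if real intervals can be assigned to its vertices
so that a black and a white vertex are adjacent exactly when their intervals meet. Hell and Huang
\cite{hh} proved that this happens if and only if the vertices can be ordered without an
\emph{umbrella}. By this we mean a triple $x<y<z$ in which $x,y$ are on one side of the bigraph, $z$
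is on the other, and $xz$ is the only edge.

A forbidden pattern on three vertices is a clause with two literals of the form $x<y$. Avoiding such
patterns therefore amounts to 2-SAT together with transitivity. For graphs without colors, Hell,
Mohar and Rafiey \cite{hmr} showed that the resulting problem is always polynomial. The classes
obtained in this way include interval, chordal and comparability graphs \cite{dam,fh}. Rafiey
\cite{raf} carried this approach over to the two-colored umbrellas and proposed an $O(nm)$ algorithm
for interval bigraphs, after an earlier algorithm of M\"uller \cite{mul}. M\"uller and Rafiey
\cite{mr} then turned to three-vertex patterns with more colors. Both \cite{raf} and \cite{mr} also
seek the minimal obstructions of the classes involved.

This raises two questions about three-vertex patterns with an arbitrary number of colors. Which sets
of them give tractable ordering problems? Which give a finite list of obstructions? We show that
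neither question admits an effective answer, assuming P${}\ne{}$NP for the first.

A \emph{palette} is a finite set of colors, each declared black or white. A \emph{colored bigraph}
has black colors on its black vertices and white colors on its white vertices. A \emph{pattern} is a
colored bigraph with a linear ordering. Given a set $\F$ of patterns, a colored bigraph is
\emph{orderable} if it has an ordering in which no member of $\F$ occurs as an induced subgraph,
with colors and order preserved. Deciding this is the problem $\ORD(\F)$. A language is
\emph{non-trivial} if it has both members and non-members. All reductions are polynomial-time
many-one reductions.

\begin{theorem}\label{main}
For every non-trivial language $L$ in NP there are a palette, a set $\F$ of three-vertex patterns
and a constant $b$ such that the following problems are equivalent:
\begin{enumerate}
\item[(i)] membership in $L$;
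\item[(ii)] $\ORD(\F)$;
\item[(iii)] $\ORD(\F)$ on connected colored interval bigraphs of bandwidth at most $b$.
\end{enumerate}
Each pattern in $\F$ is a path, or an umbrella, or contains two vertices of one distinguished color.
\end{theorem}

By Ladner's theorem \cite{lad}, if P${}\ne{}$NP then some of these problems are neither polynomial
nor NP-complete. There are also three-vertex problems equivalent to graph isomorphism and to the
decision version of factoring. Three vertices is the least possible, since two-vertex patterns
reduce to testing a digraph for acyclicity. By \cite{hmr}, the colors cannot be dropped unless
P${}={}$NP. They can, however, be traded for larger patterns.

\begin{theorem}\label{plain}
For every non-trivial $L$ in NP there is a finite set of uncolored ordered graphs whose ordering
problem is equivalent to $L$, both on all graphs and on bipartite graphs of bandwidth at most some
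constant.
\end{theorem}

A \emph{minimal obstruction} is a colored bigraph which is not orderable, but all of whose proper
induced subgraphs are.

\begin{theorem}\label{undec}
Given a palette and a set $\F$ of three-vertex patterns, it is undecidable whether there are
finitely many minimal obstructions. If P${}\ne{}$NP, it is also undecidable whether $\ORD(\F)$ is
polynomial.
\end{theorem}

The closest earlier work is due to Kun and Ne\v{s}et\v{r}il \cite{kn}. They proved that every
language in NP is equivalent to an ordering problem for graphs, which refuted the dichotomy
conjecture of \cite{hmr}. The size of their patterns depends on the language, and they give no bound
on the width of the inputs. Theorem~\ref{main} fixes the size at three, and Theorem~\ref{plain}
strengthens the induced version of their result to bipartite inputs of bounded bandwidth. Many
NP-complete ordering problems were found earlier by Duffus, Ginn and R\"odl \cite{dgr}. Restricted
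inputs were studied by Depian et al.\ \cite{dep}. They give a polynomial algorithm on forests for
most fixed single patterns, and hardness on trees of bounded pathwidth when the pattern is part of
the input.

We borrow one idea from Feder and Vardi \cite{fv}. Constraints are switched on by a signal that
spreads from a root, so that malformed inputs are harmless. The new ingredient is a memory that does
not appear in the graph. Two sequences of vertices advance along the ordering, and umbrellas keep
them in step. The first writes letters and the second reads them later.

Our palette grows with $L$. The results therefore do not determine the complexity of any particular
small set of patterns, including the set for interval bigraphs. Our proofs do not use the algorithms
of \cite{mul,mr,raf}.

\section{Basic definitions and properties}

\subsection{Ring machines}

We compute with a variant of the classical queue machine.

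\begin{dfn}[ring machine]
A \emph{ring machine} $M$ has a finite set $Q$ of states, an initial state $q_0$, a set of accepting
states, a finite alphabet $A\supseteq\{0,1,\Box\}$, and a \emph{non-empty} set
$\delta(q,a)\subseteq Q\times A$ for each $(q,a)\in Q\times A$.

An \emph{input} is a pair $(u,n)$, where $u=u_1\cdots u_w$ is a word over $\{0,1,\Box\}$ of even
length $w\ge2$, and $n>w$ is written in unary. A \emph{run} is a sequence $(q_j,a_j)$,
$1\le j\le n$, with
\[
(q_j,a_j)=(q_0,u_j)\quad (j\le w),\qquad (q_j,a_j)\in\delta(q_{j-1},a_{j-w})\quad (j>w).
\]
The input is \emph{accepted} if $q_n$ is accepting in some run.
\end{dfn}

Since the sets $\delta(q,a)$ are non-empty, runs of every length exist.

\begin{lemma}\label{ring}
Every non-trivial language $L$ in NP is equivalent to the set of inputs accepted by some ring
machine.
\end{lemma}

\pf Let $T$ be a possibly nondeterministic Turing machine with one tape, infinite to the right. We
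describe a ring machine $M_T$. Divide the steps $w+1,w+2,\dots$ into rounds of $w$ steps, so that
each round reads the word written in the previous one. The machine tags the first letter it writes
in each round, and so it recognizes the start of the next.

In the first round, $M_T$ checks that $u=x\Box\cdots\Box$ with $x\in\{0,1\}^*$, and writes the
initial configuration of $T$ on $x$. In each later round it guesses and writes a successor of the
configuration being read. The successor relation is local, so the finite control can check the
guess. If a check fails, or the head of $T$ leaves the first $w$ cells, then $M_T$ enters a
rejecting sink. In the step after a correct round that wrote an accepting configuration, it enters
an accepting sink. Hence $M_T$ accepts $(u,n)$ if and only if $u$ has the required form and $T$ has
an accepting computation on $x$ that stays within $w$ cells and takes at most
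$\lfloor (n-1)/w\rfloor-2$ steps.

Let $N$ be a nondeterministic machine for $L$ whose computations all halt within $p(|x|)$ steps,
where $p$ is a polynomial. Let $K$ be a deterministic polynomial-time machine that visits at least
$p(|x|)+1$ cells and then accepts. Let $M$ run $M_N$ and $M_K$ in parallel, accepting when both do.

Whether $M_K$ accepts $(u,n)$ can be decided in polynomial time by simulating $K$. If it does not,
then $M$ rejects. If it does, then there is enough time and space for every computation of $N$, and
$M$ accepts exactly when $x\in L$. This reduces acceptance by $M$ to $L$. For the converse, pad $x$
and choose $n$ so that $M_K$ accepts. Polynomially large $w$ and $n$ suffice. \qed

\subsection{Networks}

It is convenient to allow a black vertex to constrain the order of its whole neighborhood.

\begin{dfn}[network]
A \emph{network} has a finite set of \emph{hub types}, one of them called the \emph{root type}, and
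a finite set of \emph{link colors}. Each type $t$ has
\begin{itemize}
\item a \emph{class} in $\mathbb{Z}_4$;
\item a set $\Lambda_t$ of at least two link colors, its \emph{ports};
\item a \emph{rule} $\Pi_t$, which is a set of linear orderings of $\Lambda_t\cup\{*\}$;
\item a set of \emph{windows} $(\lambda,X)$, where $\lambda\in\Lambda_t$ and $X$ is a set of link
colors.
\end{itemize}
\end{dfn}

An \emph{instance} is a bigraph whose black vertices (\emph{hubs}) have types and whose white
vertices (\emph{links}) have link colors, subject to three conditions.
\begin{itemize}
\item[(I1)] A hub of type $t$ has exactly one neighbor of each color in $\Lambda_t$, and no other
neighbor.
\item[(I2)] No link has two neighbors of the same class.
\item[(I3)] At most one hub has the root type.
\end{itemize}
A \emph{solution} is an ordering of all hubs and links such that each hub $h$, of type $t$,
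satisfies the following.
\begin{itemize}
\item[(S1)] The ordering induced on $h$ and its neighbors belongs to $\Pi_t$, with $*$ standing
for $h$.
\item[(S2)] If $(\lambda,X)$ is a window of $t$ and $\ell$ is the neighbor of $h$ of color
$\lambda$, then no link $x$ with color in $X$ satisfies $\ell<x<h$.
\end{itemize}
In (S2) we say that the window \emph{from $\ell$ excludes} $X$. The condition is void when $h<\ell$.

\begin{lemma}\label{patterns}
From a network one can construct a palette, a set $\F$ of three-vertex patterns of the kinds listed
in Theorem~\ref{main}, and a set of non-orderable three-vertex bigraphs, with the following
properties. Call a colored bigraph \emph{clean} if it contains no member of the latter set as an
induced subgraph.
\begin{enumerate}
\item[(a)] For a clean bigraph $H$, one can compute in polynomial time an instance $I(H)$, which is
a subgraph of $H$ and has a solution if and only if $H$ is orderable.
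\item[(b)] For an instance $I$, attaching a bounded number of leaves to each hub gives a clean
bigraph $I^+$ with $I(I^+)=I$.
\end{enumerate}
\end{lemma}

\pf The black colors are the hub types. The white colors are the link colors and the following
\emph{auxiliary} colors, taken separately for each type $t$.
\begin{itemize}
\item There is a \emph{spacer} $(\pi,\lambda,\lambda')$ whenever $\pi\in\Pi_t$ and the port
$\lambda'$ comes immediately after the port $\lambda$ in $\pi$. These two ports lie on the same side
of $*$ in $\pi$, which we call the \emph{home side} of the spacer.
\item There is a \emph{selector} $s_\pi$ for every $\pi\in\Pi_t$, and a selector $s_z$ for every
port or spacer $z$ of $t$. We arrange all the selectors of $t$ in one directed cycle.
\end{itemize}
An edge at a black vertex of type $t$ is \emph{proper} if the color of its white end is a port or an
auxiliary color of $t$. For a path on three vertices with black center $h$ and two proper edges, we
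forbid the orderings below. The ends of the path are named by their colors.
\begin{itemize}
\item[(F1)] All orderings, if the two ends have the same color.
\item[(F2)] The ordering $h<s'<s$, if the selector $s'$ follows $s$ on the cycle.
\item[(F3)] All orderings with $s_z<h$, if the other end is $z$.
\item[(F4)] All orderings with $s_\pi<h$ in which the other end is either a port on the side of $h$
opposite to the one given by $\pi$, or a spacer of $\pi$ away from its home side.
\item[(F5)] All orderings in which a spacer $(\pi,\lambda,\lambda')$ is on its home side, and the
other end is either $\lambda$ lying after it or $\lambda'$ lying before it.
\end{itemize}
We also forbid the following patterns.
\begin{itemize}
\item[(F6)] All orderings of a path with white center and two proper edges, if the center is
auxiliary or the two ends have the same class.
\item[(F7)] All three-vertex patterns with two vertices of the root type.
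\item[(F8)] For each window $(\lambda,X)$ of each type $t$, the patterns $\ell<x<h$ in which $h$ has
type $t$, $\ell$ is a neighbor of $h$ of color $\lambda$, and $x$ has a color in $X$. Such a pattern
is a path if $xh$ is an edge, and an umbrella otherwise.
\end{itemize}
The bigraphs underlying (F1), (F6) and (F7) are not orderable. They are the ones that define
cleanness.

Let $H$ be clean. Call a black vertex \emph{full} if it has a neighbor of every port color and every
auxiliary color of its type. Let $I(H)$ consist of the full vertices, the vertices with link colors,
and the proper edges between them. Cleanness gives (I1)--(I3). For (b), attach to each hub one leaf
of each auxiliary color of its type. It remains to prove the equivalence in (a).

Suppose $H$ is ordered without the patterns, and let $h$ be full. If all its selectors came after
$h$, then by (F2) each would precede the next one on the cycle, which is impossible. So some
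selector precedes $h$, and by (F3) it has the form $s_\pi$. By (F4), each link of $h$ is on the side
prescribed by $\pi$, and each spacer of $\pi$ is on its home side. By (F5), links that are
consecutive in $\pi$ appear in the correct order. Thus $h$ and its links are ordered as in $\pi$,
which gives (S1). Condition (S2) follows from (F8).

Conversely, take a solution of $I(H)$. We declare some auxiliary vertices \emph{active}.
\begin{itemize}
\item At a full vertex whose induced ordering is $\pi$, the selector $s_\pi$ and the spacers of
$\pi$ are active.
\item At a black vertex that lacks a selector, nothing is active.
\item Any other black vertex lacks some port or spacer $z$. We choose one such $z$ and make $s_z$
active.
\end{itemize}
These choices do not interfere, since an auxiliary vertex lies on at most one proper edge. Now order
$H$ in four consecutive blocks.
\begin{enumerate}
\item The active selectors, and the inactive spacers whose home side is the right.
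\item The black vertices that are not full.
\item The solution of $I(H)$, with each active spacer $(\pi,\lambda,\lambda')$ inserted directly
after the link of color $\lambda$ at its hub.
\item All remaining vertices. The inactive selectors at each black vertex are listed along the
cycle, starting just after an active or missing selector.
\end{enumerate}
The order within the last block avoids (F2). A selector precedes its black neighbor only if it is
active, and a spacer is on its home side only if it is active. Hence (F3)--(F5) are avoided. At a
full vertex, (F8) is avoided by (S2). Every other black vertex precedes all links, so (F8) is
avoided there too. \qed

\section{The network of a ring machine}

Fix a ring machine $M$.

\medskip\noindent\textbf{Overview.}
The intended instance is a chain of hubs $h_0,h_1,\dots,h_{2n}$. The hub $h_0$ is the root. Step $j$
of the machine is carried out by the \emph{reader} $h_{2j-1}$ and the \emph{writer} $h_{2j}$. The
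state is handed from hub to hub through shared links. The writer of step $j$ records $a_j$ by
placing one of its own links beside itself in the ordering. The reader of step $j+w$ is forced to
arrive at that place, and it detects the link with a window.

\medskip\noindent\textbf{Types.}
Given a word $u$ of even length $w\ge2$, give each index $i\ge-1$ the \emph{label}
$\tau_i=(i\bmod 4,\varphi_i)$. Here the \emph{phase} $\varphi_i$ is $0$ for $i\le0$, is $1$ for
$1\le i\le 2w$, and is $2$ for $i>2w$.

For $i\ge1$, the type of $h_i$ records the triple $(\tau_{i-2},\tau_{i-1},\tau_i)$. For a writer
$h_{2j}$ of phase 1, it also records the letter $u_j$. A writer of phase 2 comes in two versions,
ordinary and \emph{final}. The hub types are the root type and the finitely many types that arise in
this way for some $u$ and $i$. The class of $h_i$ is $i\bmod4$. The class tells whether a non-root
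hub is a reader or a writer. It also gives the parity of its step, which we call the \emph{parity}
of the hub.

\medskip\noindent\textbf{Ports.}
Each hub $h_i$ \emph{owns} the following links:
\begin{itemize}
\item a \emph{mark} $m_i$ of color $\tau_i$; the root owns two marks, $m_{-1}$ and $m_0$;
\item unless it is final, a \emph{cap}, and a \emph{data link} $d_v$ for each $v\in Q\times A$;
\item if it is a non-final writer, a \emph{letter link} $y_a$ for each $a\in A$;
\item if it is a reader of phase 2, a \emph{probe} $e_a$ for each $a\in A$.
\end{itemize}
The color of a link other than a mark consists of its name (cap, $d_v$, $y_a$ or $e_a$) and the
class of its owner. For $j\ge0$ we call $m_{2j-1}$ a \emph{reader mark} and $m_{2j}$ a \emph{writer
mark}, and give both the parity of $j$. These attributes, and the phase, can be read from the color
of the mark.

The \emph{outgoing bundle} of a non-final hub $h_i$ consists of its cap, its data links, and the
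marks $m_{i-1},m_i$. The \emph{incoming bundle} of $h_i$, for $i\ge1$, is the outgoing bundle of
$h_{i-1}$. The neighbors of $h_i$ are the links it owns and the links of its incoming bundle. Their
colors are distinct and depend only on the type of $h_i$. These colors are the ports of that type.
In this way the names just introduced apply to the neighbors of a hub in any instance.

\medskip\noindent\textbf{Rules.}
In an ordering, a bundle is \emph{on} if its cap comes after all its other links. Its \emph{value}
is the $v$ for which $d_v$ is the first of its data links. A hub is \emph{live} if it is the root or
its incoming bundle is on. The rule of each type permits every ordering in which the hub is not
live. For a live hub $h_i$ it requires the following, where $(q,a)$ is the incoming value.
\begin{itemize}
\item[(R1)] The outgoing bundle, if there is one, is on.
\item[(R2)] For the root, $m_0<m_{-1}$, and the outgoing value is $(q_0,\Box)$.
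\item[(R3)] For every other hub, $m_{i-2}<m_i<h_i$. For a writer, also $m_{i-1}<m_i$.
\item[(R4)] A reader has outgoing value $(q,a')$ for some $a'\in A$. In phase 2, moreover,
$e_c<m_{i-2}$ for every $c\ne a'$.
\item[(R5)] A non-final writer has an outgoing value $(q',a')$ with $m_i<y_{a'}<h_i$. In phase 1,
$q'=q_0$ and $a'$ is the letter recorded in its type. In phase 2, $(q',a')\in\delta(q,a)$.
\item[(R6)] For a final writer, $\delta(q,a)$ contains a pair whose state is accepting.
\end{itemize}

\noindent\textbf{Windows.}
The root has no windows. The other hubs $h_i$ have the following ones.
\begin{itemize}
\item[(W1)] For a reader of phase 1, the window from $m_{i-2}$ excludes all writer marks.
\item[(W2)] For a reader of phase 2, the window from $m_{i-2}$ excludes the writer marks whose
parity differs from its own.
\item[(W3)] For a writer, the window from $m_{i-2}$ excludes the reader marks of phase 2 whose
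parity equals its own.
\item[(W4)] For a reader of phase 2 and each $c\in A$, the window from $e_c$ excludes all letter
links named $y_c$.
\end{itemize}

This completes the network. For an input $(u,n)$, let $I(u,n)$ be the chain $h_0,\dots,h_{2n}$ with
$h_{2n}$ final. The neighbors of any link are at most three hubs with consecutive indices, so
$I(u,n)$ is an instance. From now on we write
\[
R_j=m_{2j-1},\qquad W_j=m_{2j}\qquad (j\ge0).
\]

\section{Example}

Take $w=2$ and $n=4$. The rules and windows force the marks into the order
\[
W_0<R_0<R_1<R_2<W_1<R_3<W_2<R_4<W_3<W_4 .
\]
The writer $h_2$ places its link $y_{u_1}$ between $W_1$ and itself, so
\[
R_2<W_1<y_{u_1}<h_2<R_3<h_5 .
\]
The hubs $h_2$ and $h_5$ have no common neighbor. Nevertheless, the reader $h_5$ must report the
letter $u_1$. If it reported another one, then (R4) would put its probe $e_{u_1}$ before $R_2$, and
$e_{u_1}<y_{u_1}<h_5$ would be a forbidden umbrella. For general $w$, the same mechanism passes a
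letter between hubs whose indices differ by $2w-1$.

\section{Structure of an arbitrary instance}

Let $I$ be any instance of our network. A hub $g$ \emph{follows} a hub $h$ if the incoming bundle of
$g$ and the outgoing bundle of $h$ are the same set of links. The color of the common cap determines
the classes of $g$ and $h$. So by (I2), each hub follows at most one hub and is followed by at most
one hub. The root follows none.

If $I$ has a root, there is therefore a unique maximal sequence $h_0,\dots,h_s$ of distinct hubs
that starts at the root and in which each hub follows the previous one. We call it the \emph{spine}.
If there is no root, the spine is empty. A link is \emph{used} if it has a neighbor on the spine.

\begin{lemma}\label{spine}
A non-empty spine, together with the used links, is an initial part of some chain $I(u,n)$. If it
ends in a final hub, then it is the whole chain.
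\end{lemma}

\pf Consecutive hubs share two marks, so their triples of labels overlap consistently. Hence $h_i$
has class $i\bmod4$. The triples of phases that occur in types are
\[
(0,0,1),\quad (0,1,1),\quad (1,1,1),\quad (1,1,2),\quad (1,2,2),\quad (2,2,2),
\]
and $(1,1,2)$ occurs only in class 1. So $h_1$ and $h_2$, if present, have phase 1, and the phases
never decrease. The first hub of phase 2, if there is one, has index $2w+1$ with $w\ge2$ even. The
types of the phase 1 writers spell the word $u$. If phase 2 is not reached, we extend this word
arbitrarily. A final hub has no outgoing bundle, so it can only be the last one.

It remains to see that links which are distinct in the chain are distinct in $I$. Two such links of
the same color have different owners of the same class. By (I2) they cannot coincide. \qed

\begin{lemma}\label{unused}
Every hub outside the spine has an unused link in its incoming bundle.
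\end{lemma}

\pf Let $g$ be such a hub and let $r$ be its class. By (I3), $g$ is not a root, so it has an
incoming bundle. Suppose that all links of this bundle are used. Then the spine $h_0,\dots,h_s$ is
not empty.

Each link $x$ of the bundle has an index $i\le s$, meaning that $x$ is the mark $m_i$, or the cap or
a data link owned by $h_i$. Put $d=2$ if $x$ serves as the older of the two incoming marks of $g$,
and $d=1$ otherwise. The color of $x$ shows that $i+d\equiv r\pmod 4$. If $i+d\le s$, then
$h_{i+d}$ and $g$ are two neighbors of $x$ of class $r$, contrary to (I2). Hence
$i+d\in\{s+1,s+2\}$.

For the cap this gives $i=s$. So $h_s$ has an outgoing bundle, and $r\equiv s+1\pmod4$. It follows
that $i+d=s+1$ for every link of the bundle. Therefore $g$ follows $h_s$, which contradicts the
maximality of the spine. \qed

\section{Correctness of the construction}

\begin{lemma}\label{sound}
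Suppose the spine of $I$ is a whole chain $I(u,n)$. If $I$ has a solution, then $M$ accepts $(u,n)$.
\end{lemma}

\pf By (R1) and induction, every hub of the spine is live. Rules (R2) and (R3) give
\[
W_0<R_0<R_1<\dots<R_n,\qquad W_0<W_1<\dots<W_n,\qquad R_1<W_1 .
\]
Let $2\le j\le w$. If $R_{j-1}<W_1$, then (W1) puts $W_1$ after $h_{2j-1}$, and hence after $R_j$.
By induction, $W_0<R_w<W_1$.

We claim that for $w<j\le n$ and $k=j-w$,
\begin{equation}\label{step}
W_{k-1}<R_{j-1}<W_k<h_{2k}<R_j<h_{2j-1}<W_{k+1}.
\end{equation}
We use induction on $j$. The first two inequalities were just proved for $j=w+1$. For larger $j$
they are part of (\ref{step}) for $j-1$. The third and fifth come from (R3).

Since $w$ is even, $j$ and $k$ have the same parity. Thus (W3) excludes $R_j$ from the window of
$h_{2k}$ that starts at $W_{k-1}$. As $R_j>R_{j-1}>W_{k-1}$, we get $h_{2k}<R_j$. Similarly, (W2)
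excludes $W_{k+1}$ from the window of $h_{2j-1}$ that starts at $R_{j-1}$. As
$W_{k+1}>W_k>R_{j-1}$, we get $h_{2j-1}<W_{k+1}$. This proves (\ref{step}).

For $1\le j<n$, let $(q_j,a_j)$ be the outgoing value of the writer $h_{2j}$. By (R5) it equals
$(q_0,u_j)$ when $j\le w$. Now let $w<j\le n$ and $k=j-w$. By (R5), the link $y_{a_k}$ of $h_{2k}$
lies between $W_k$ and $h_{2k}$. By (\ref{step}), it therefore lies between $R_{j-1}$ and
$h_{2j-1}$. If the reader $h_{2j-1}$ reported a letter other than $a_k$, then (R4) would put its
probe $e_{a_k}$ before $R_{j-1}$, and (W4) would fail. So its outgoing value is $(q_{j-1},a_{j-w})$.

By (R5), $(q_j,a_j)\in\delta(q_{j-1},a_{j-w})$ for $w<j<n$. By (R6), the set
$\delta(q_{n-1},a_{n-w})$ contains a pair with an accepting state. We have found an accepting run.
\qed

\begin{lemma}\label{complete}
An instance $I$ has a solution unless its spine is a whole chain $I(u,n)$ and $M$ rejects $(u,n)$.
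\end{lemma}

\pf We first order the spine and the used links. Nothing needs to be done if the spine is empty.
Otherwise, by Lemma~\ref{spine}, it is an initial part of a chain $I(u,n)$. Choose a run $(q_j,a_j)$
on $(u,n)$, accepting if the spine is the whole chain and arbitrary if not.

The root will output $(q_0,\Box)$, and the non-final writer of step $j$ will output $(q_j,a_j)$. The
reader of step $j$ will output $(q_0,\Box)$ if $j\le w$, and $(q_{j-1},a_{j-w})$ if $j>w$. Arrange
the used marks as they occur in the list
\[
W_0,\ R_0,\ R_1,\ \dots,\ R_w,\ W_1,\ R_{w+1},\ W_2,\ R_{w+2},\ W_3,\ \dots
\]
and insert the other vertices as follows.
\begin{itemize}
\item Put each hub $h_i$ directly after $m_i$.
\item For a non-final writer $h_{2j}$, put its link $y_{a_j}$ between $W_j$ and $h_{2j}$.
\item For a reader $h_{2j-1}$ with $j>w$, put its probes $e_c$ with $c\ne a_{j-w}$ directly before
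$R_{j-1}$.
\item Put all other used links at the end, with the caps last. Order the data links of each bundle
so that it has the chosen value.
\end{itemize}
Rules (R1)--(R6) hold by construction. We check the windows.

For $1\le j\le w$, no writer mark lies between $R_{j-1}$ and $h_{2j-1}$. This gives (W1). For $j>w$,
the only writer mark there is $W_{j-w}$, which has the parity of $j$. This gives (W2). No reader
mark of phase 2 precedes $h_2$. For $k\ge2$, the only reader mark that can lie between $W_{k-1}$ and
$h_{2k}$ is $R_{w+k-1}$, whose parity differs from that of $k$. This gives (W3). Finally, let $j>w$.
If $c\ne a_{j-w}$, the only letter link between the probe $e_c$ and its hub $h_{2j-1}$ is named
$y_{a_{j-w}}$. The remaining probe comes after the hub, so its window is void. This gives (W4).

Now order all of $I$ in four blocks: the hubs outside the spine, the unused caps, the ordering just
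constructed, and all other unused links. No unused link lies in a window of a spine hub. A hub
outside the spine precedes all links, so its windows are void.

By Lemma~\ref{unused}, the incoming bundle of such a hub contains an unused link. If its cap is
unused, then the cap precedes the data links. If its cap is used, then an unused link of the bundle
comes after the cap. In both cases the hub is not live, and its rule is satisfied. \qed

\section{Complexity and obstructions}

\noindent\textbf{Proof of Theorem~\ref{main}:}
Take the ring machine $M$ given by Lemma~\ref{ring}, form its network, and let $\F$ be given by
Lemma~\ref{patterns}.

Let $H$ be a colored bigraph. If $H$ is not clean, it is not orderable. Otherwise we compute $I(H)$
and its spine. If the spine does not end in a final hub, then $H$ is orderable by
Lemma~\ref{complete}. If it does, we read off $(u,n)$. By Lemmas~\ref{sound} and~\ref{complete}, $H$
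is then orderable exactly when $M$ accepts $(u,n)$. So $\ORD(\F)$ reduces to $L$.

Conversely, $M$ accepts $(u,n)$ exactly when the connected bigraph $I(u,n)^+$ is orderable. Each of
its white vertices is adjacent to at most three hubs, and these have consecutive indices. Represent
$h_i$ by $[i,i]$, and each white vertex by the interval spanned by the indices of its neighbors.
This shows that $I(u,n)^+$ is an interval bigraph. Now list the hubs by index, each followed by the
white vertices of which it is the first neighbor. The degrees are bounded in terms of $M$, so this
list has bounded bandwidth. Thus (i) reduces to (iii), which is a restriction of (ii). \qed

\noindent\textbf{Proof of Theorem~\ref{plain}:}
Take $\F$ as above and number its colors $1,\dots,k$. Let $D$ exceed all degrees in the bigraphs
$I(u,n)^+$. For each color $c$, let $B_c$ be the complete bipartite graph with sides of sizes $D+c$
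and $D+3k-c$. None of these graphs contains another. Say that a vertex of a graph \emph{wears} $c$
if it lies outside some induced copy of $B_c$ and has exactly one neighbor in that copy.

Let $\F'$ consist of the ordered graphs on at most $3(2D+3k+1)$ vertices in which
\begin{itemize}
\item some vertex wears two colors, or
\item two adjacent vertices both wear black colors or both wear white colors, or
\item three vertices, with colors that they wear, form a pattern of $\F$.
\end{itemize}
A vertex that wears $c$ in an induced subgraph also wears it in the whole graph. Conversely, each of
the three events is witnessed within the stated number of vertices. Hence a graph can be ordered
without $\F'$ if and only if the first two events do not occur in it and its vertices that wear
colors induce an orderable colored bigraph. This reduces the new problem to $\ORD(\F)$.

In the other direction, start with $I(u,n)^+$. For each vertex $v$, of color $c$, add a private copy
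of $B_c$ and join it to $v$ by one edge. The original vertices now have degree at most $D$, so they
lie in no copy of any $B_{c'}$. The only such copies are therefore the added ones. So each original
vertex wears exactly its own color, and the new vertices wear none. The resulting graph is bipartite
and has bounded bandwidth. \qed

\noindent\textbf{Proof of Theorem~\ref{undec}:}
All the constructions above are effective. Let $T$ be a deterministic Turing machine, started on the
empty tape. As in Lemma~\ref{ring}, build a ring machine that ignores the letters of $u$ and
simulates $T$ on $w$ cells. This time it enters a rejecting sink when a check fails or $T$ halts,
and an accepting sink when $T$ leaves the $w$ cells. All its other states are accepting. Let $\F$ be
the resulting set of patterns.

If $T$ never halts, then every input is accepted. By Lemmas~\ref{patterns} and~\ref{complete}, every
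clean bigraph is orderable. All minimal obstructions then have three vertices, so there are finitely
many.

If $T$ halts, then for a long enough word $u$ the input $(u,n)$ is rejected for all large $n$. For
such $n$, the bigraph $I(u,n)^+$ contains a minimal obstruction $H$, which is clean. By
Lemma~\ref{complete}, the spine of $I(H)$ runs from the root to a final hub. So $H$ contains all
$2n+1$ hubs, and there are infinitely many minimal obstructions. This proves the first statement.

For the second, let $L_T$ consist of the word $0$ and the words $1\psi$ such that $\psi$ encodes a
satisfiable formula and $T$ halts within $|\psi|$ steps. This is a non-trivial language in NP. It is
finite if $T$ never halts, and NP-complete otherwise. Apply Theorem~\ref{main} to $L_T$. \qed

\begin{remark}\rm
The umbrellas are what makes part (iii) of Theorem~\ref{main} possible. With path patterns alone,
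the problem is polynomial on inputs of bandwidth at most $b$. Indeed, a layout of bandwidth $b$ can
be found in polynomial time \cite{saxe}. Every three-vertex path lies in a block of $2b+1$
consecutive vertices of the layout. Orderings of the successive blocks that agree on their overlaps
extend to one ordering of the graph, by inserting one vertex at a time. So dynamic programming over
the blocks decides the problem. The patterns (F7) do not change this, since they only count roots.
\end{remark}

\end{document}
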